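\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Homeomorphic Allocations and Mass Coordinates\\ for Random Measures on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $d\ge2$ and consider an aperiodic pair of diffuse random measures of full
support on $\R^d$. We show that if any invariant transport balances them, then
so does a translation-equivariant homeomorphism. It needs no extra randomness,
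it is a diffeomorphism when the measures are smooth, and its displacement has
essentially the same tail as that of the given transport. We also construct one
group of preserving shifts, indexed by $\R^d$, which turns every aperiodic
diffuse measure of full support and infinite mass homeomorphically into Lebesgue
measure. Mass-stationarity is exactly stationarity in these coordinates.
\end{abstract}

\section{Introduction}

An allocation is a random map of $\R^d$ into itself that is equivariant under
translations. It balances two random measures $\xi$ and $\eta$ if it carries the
first to the second. Moving the origin along such an allocation turns the Palm
version with respect to $\xi$ into the Palm version with respect to $\eta$; see
\cite{HP05,LT09}. The case $\eta=\xi$ leads to mass-stationarity, the intrinsic
property of Palm versions introduced in \cite{LT09}.

The line shows what one may hope for. Call a measure \emph{good} if it has no
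atoms and charges every non-empty open set. If $\xi$ is good and infinite on
both half-lines, then its cumulative mass function is a homeomorphism of $\R$.
This gives a coordinate in which $\xi$ becomes Lebesgue measure, and
mass-stationarity is ordinary stationarity in that coordinate
\cite[Theorem~3.1]{LMT}. Last and Thorisson \cite{LT14} obtained shift
characterisations on $\R^d$. They move along lines when $\xi$ has a positive
density, and otherwise use an independent background and Borel isomorphisms
between cubes and an interval. The general existence theorems for balancing
allocations \cite{LT21,HM,KM} likewise give maps that are only measurable.

We prove that for $d\ge2$ the topology of space can always be kept.
Our first main result is that \emph{whenever an invariant transport balances an
aperiodic pair of good random measures, a homeomorphic allocation balances them
too}. In the ergodic case, equal finite intensities suffice. The measures may be
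singular, and no mixing or higher moment is assumed. Moreover, if $T$ is the
displacement of the given transport and the Palm measure $\bP^\circ$ of $\xi$ is
a probability measure, the allocation $\tau$ can be made to satisfy
\[
 \bP^\circ\big(|\tau(0)|>(1+\eps)r+\eps\big)\le\bP^\circ(|T|>r)+\delta(r),
 \qquad r\ge0,
\]
for any prescribed $\eps>0$ and any prescribed positive non-increasing function
$\delta$. On the line even the existence statement is false. Our second main
result is that \emph{mass coordinates exist in every dimension and characterise
mass-stationarity}.

Section~2 sets up the framework and collects the known results that we use.

Sections 3--6 are devoted to constructions. In Section~3 we extend a matching of
points to an equivariant diffeomorphism. In Section~4 we replace a transport by
one in which each small region trades with only finitely many others. Section~5
combines the two to prove the first main result (Theorems \ref{T:main} and
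\ref{T:alloc}). In Section~6 we deduce that every aperiodic ergodic point
process of unit intensity is the image of $\Z^d$ under a volume-preserving
diffeomorphism, constructed equivariantly from the points.

Section~7 is devoted to characterisation and contains the second main result
(Theorem~\ref{T:coord}). Section~8 discusses the assumptions.

We close with the work on which this paper builds. The local tools are the
theorems of Oxtoby and Ulam \cite{OU} and of Moser \cite{Moser}, and
Theorem~\ref{T:alloc} is their stationary counterpart. For approximation of
measure-preserving maps of a bounded domain by homeomorphisms and
diffeomorphisms, see \cite{AP,BG}. Allocations to point processes were studied
in \cite{HP05,HHP}, and optimal invariant transports in \cite{HS,Hue}. The
closest earlier results come from orbit equivalence. Rudolph \cite{Rud} proved
that any two free ergodic probability-preserving actions of $\R^d$, $d\ge2$, are
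orbit equivalent by a measure-preserving map that is smooth on orbits. Feldman
\cite{Fel} showed how to change an orbit equivalence into a smooth one, up to a
null set. Slutsky \cite{Sl17,Sl21} treated Lebesgue and smooth orbit equivalence
of Borel flows. Those papers do not deal with general random measures or with
the cost of transport. From this literature we take the method of building a map
on nested discs. Such nested families are called toasts \cite{GJKS}, and they are
used in \cite{SSW} to solve equations of complex analysis and linear PDE
equivariantly. The merging step in Section~3 is modelled on the folds of
Stallings \cite{St}.

\section{Preliminaries on allocations}

Except in Section~8 we assume $d\ge2$. Let $\lambda$ be Lebesgue measure. For a
measure $\mu$ put $\theta_t\mu=\mu(\cdot+t)$, and write $g_*\mu$ for its image
under a map $g$. Measures on $\R^d$ are locally finite. A measure is
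\emph{smooth} if it has a strictly positive $C^\infty$ density.

A \emph{flow} is a standard Borel space $\Omega$ with a jointly Borel action
$(\theta_t)_{t\in\R^d}$ that is \emph{aperiodic}: $\theta_t\omega\ne\omega$ for
$t\ne0$. A random measure on $\Omega$ is a Borel map $\xi$ with
$\xi(\theta_t\omega)=\theta_t\xi(\omega)$. It is good, or smooth, if all its
values are. The main example of a flow is the set of aperiodic values of a
triple $(X,\xi,\eta)$, where $X$ is a random element in a standard Borel space
on which $\R^d$ acts. If $X$ is absent, then everything we construct is a factor
of $(\xi,\eta)$. Any pair becomes aperiodic when an independent Poisson process
is added as $X$.

A \emph{shift} is a Borel map $\pi:\Omega\to\R^d$. It induces the
\emph{allocation} $\tau(s)=s+\pi(\theta_s\omega)$. An \emph{invariant transport}
is a probability kernel from $\Omega$ to $\R^d$, regarded as the conditional
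distribution of a displacement $T$. It moves mass at $s$ to $s+T$, with $T$
drawn from the kernel at $\theta_s\omega$. An allocation or transport
\emph{balances} $\xi$ and $\eta$ if it carries $\xi(\omega)$ to $\eta(\omega)$
for every $\omega$. A shift is \emph{preserving} if its allocation balances
$\xi$ and $\xi$. When hypotheses of this kind hold only almost everywhere, we
restrict to the invariant Borel set on which they hold.

Let $\bP$ be a $\sigma$-finite stationary measure on $\Omega$. The Palm measure
of $\xi$ is
\[
 \bP^\circ(A)=\bE\int_{[0,1)^d}1_A(\theta_t\omega)\,\xi(dt),
\]
and its total mass is the intensity of $\xi$. We shall use the
\emph{mass-transport principle}: the two marginals of a random measure on
$\R^d\times\R^d$ that is equivariant under diagonal translations have the same
intensity.

To define mass-stationarity, place a bounded window uniformly at random over the
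origin and move the origin to a point sampled from $\xi$ in the window. A law is
\emph{mass-stationary} if this does not change the joint law of the
configuration and of the position of the origin in the window, for every window
of positive volume with null boundary. We use this notion only through part (a)
of the next theorem, which is from \cite{Mecke,LT09}. Part (b) is
\cite[Theorem~5.1]{LT09}. Neither part needs aperiodicity.

\begin{theorem}\label{T:known}
{\rm(a)} Let $\xi\ne0$ everywhere. A $\sigma$-finite measure $\bP^\circ$ on
$\Omega$ is mass-stationary if and only if it is the Palm measure of a
$\sigma$-finite stationary measure, and this holds if and only if
\begin{equation}\label{mecke}
 \bE^\circ\int g(\theta_t\omega,-t)\,\xi(dt)=\bE^\circ\int g(\omega,t)\,\xi(dt)
 \quad\text{for all measurable }g\ge0.
\end{equation}
{\rm(b)} Let $\bP$ be a stationary probability measure under which $\xi$ and
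$\eta$ have finite positive intensities. An invariant transport balancing them
almost surely exists if and only if $\xi([0,1)^d)$ and $\eta([0,1)^d)$ have the
same conditional mean given the invariant $\sigma$-field.
\end{theorem}

It is convenient to work on the orbits of the flow. By aperiodicity, each orbit
$O=\{\theta_t\omega:t\in\R^d\}$ is a copy of $\R^d$ without a distinguished
origin, and $\xi$ defines a measure $\xi_O$ on it. An allocation is the same
thing as a Borel map of $\Omega$ that takes each orbit into itself. A
\emph{point set} is a Borel subset of $\Omega$ that is locally finite in each
orbit. An \emph{$r$-net} is a point set whose points are more than $r$ apart and
which comes within distance $r$ of every point of every orbit. Nets exist for
all $r>0$; see \cite{Ke92} and \cite[Theorem~2.4]{Sl17}.

Two flows $\Omega$ and $\Omega'$ are \emph{paired} if we are given a bijection
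$O\mapsto O'$ between their sets of orbits such that $\bigcup_O O\times O'$ is
Borel. Maps and kernels from $\Omega$ to $\Omega'$ are always required to take
$O$ into $O'$. A \emph{transport} from $\xi$ on $\Omega$ to $\eta$ on $\Omega'$
is a probability kernel $\kappa$ with $\int\kappa(x,\cdot)\,\xi_O(dx)=\eta_{O'}$
for all $O$. In the \emph{diagonal case}, where $\Omega'=\Omega$ and $O'=O$, this
is a balancing invariant transport.

Our constructions use Borel families of objects with countably many members in
each orbit. By the Lusin--Novikov theorem \cite[Theorem~18.10]{Ke95}, the
sections of a Borel relation with countable sections can be enumerated in a
Borel way. So for each member of one family we may select, or number, members of
another family in the same or the paired orbit. Unless stated otherwise, every
choice below is of this kind, or is made from a fixed countable set, or is
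provided by the following lemma. Thus all the resulting objects are Borel.

Let $B$ be the open unit ball. A \emph{disc} is an orientation-preserving
$C^\infty$ embedding $e$ of $\overline B$, with \emph{centre} $e(0)$. We use the
same word for its image. Let $G_0$ be the group of homeomorphisms of $\R^d$ that
are the identity outside $B$, and let $G_\infty$ consist of the $C^\infty$
diffeomorphisms in $G_0$. Both are Polish groups in their usual topologies.

\begin{lemma}\label{L:local}
{\rm(a)} If $e_1,\dots,e_n$ and $e_1',\dots,e_n'$ are two lists of pairwise
disjoint discs in $B$, then some $g\in G_\infty$ satisfies $g\circ e_k=e_k'$ for
all $k$.

{\rm(b)} Let $\mu,\nu$ be good measures that agree outside $B$ and have
$\mu(B)=\nu(B)$. Let $x_1,\dots,x_n$ and $y_1,\dots,y_n$ be two lists of
distinct points of $B$. Then some $g\in G_0$ satisfies $g_*\mu=\nu$ and
$g(x_k)=y_k$ for all $k$. If $\mu,\nu$ are smooth, we can take $g\in G_\infty$.

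In both parts $g$ can be chosen as a Borel function of the data.
\end{lemma}

\begin{proof}
(a) Two discs in a connected oriented $d$-manifold without boundary differ by a
compactly supported diffeomorphism \cite[Chapter~8, Theorem~3.1]{Hirsch}. Apply
this to one disc at a time, in the complement in $B$ of the discs already in
place. That complement is connected because $d\ge2$.

(b) Without the points, the first claim is the Oxtoby--Ulam theorem
\cite{OU,AP}: two diffuse measures on a closed ball with full support, null
boundary and the same finite mass differ by a homeomorphism fixing the boundary
pointwise. For smooth densities $f_0,f_1$, the Bogovski\u\i\ operator \cite{CM}
gives a $C^\infty$ vector field $w$ on $\R^d$, vanishing outside $B$, with
$\operatorname{div}w=f_0-f_1$. As in \cite{Moser}, take the time-one map of
$w/((1-t)f_0+tf_1)$. To place the points, compose with a $\nu$-preserving map.
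For smooth $\nu$ it exists because the compactly supported volume-preserving
diffeomorphisms of a connected manifold of dimension at least two act
$n$-transitively \cite{Boo}. For good $\nu$, first conjugate $\nu|_B$ to a
multiple of $\lambda|_B$ by the Oxtoby--Ulam theorem.

If a Borel action of a Polish group has a Borel orbit relation, then a group
element taking one point to another point of its orbit can be chosen as a Borel
function of the two points; see \cite[Theorem~7.1.2]{BK} and
\cite[Theorem~12.13]{Ke95}. For each $n$, apply this to the actions on lists of
discs and on measures with lists of points. We have just identified the orbit
relations, and they are Borel.
\end{proof}

\section{Construction of a diffeomorphism through given points}

This section involves no measures. Its purpose is to prove the following
extension property. Note that nothing is assumed about the distance between
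matched points.

\begin{proposition}\label{P:ext}
Let $\Omega,\Omega'$ be paired flows and let $\sigma:S\to S'$ be a Borel
bijection between point sets in them. Then $\sigma$ extends to a Borel map
$h:\Omega\to\Omega'$ that takes each orbit $O$ onto $O'$ by a $C^\infty$
diffeomorphism.
\end{proposition}

A \emph{toast} is a Borel family $(D_v)_{v\in V}$ of discs in the orbits such
that, in each orbit,
\begin{itemize}
\item two distinct discs are disjoint, or one lies in the interior of the other;
\item each disc contains only finitely many others;
\item each compact set lies in some disc.
\end{itemize}
Write $v\le w$ if $D_v\subseteq D_w$. The elements above $v$ form an infinite
chain $v<p(v)<p^2(v)<\cdots$, and $v$ is called a \emph{child} of $p(v)$. Finitely
many elements in one orbit have a least upper bound. The \emph{height} of $v$ is
the length of the longest chain below it.

The existence of toasts is known; see \cite{Sl21,SSW}. We give a proof because
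we need prescribed minimal discs. The recentring at its start is due to Boykin
and Jackson \cite{BJ}.

\begin{lemma}\label{L:toast}
For every point set $S$ there is a toast in which each point of $S$ is the
centre of a minimal disc.
\end{lemma}

\begin{proof}
Put $r_n=2\cdot100^n$ and let $C_n$, $n\ge1$, be an $r_n$-net. For $x\in O$ the
set
\[
 \overline B\cap\bigcap_N\overline{\bigcup_{n\ge N}\big((C_n\cap O)-x\big)/r_n}
\]
is compact, non-empty and independent of $x$. Let $z$ be its lexicographically
least point, a Borel function that is constant on orbits. Translate $C_n\cap O$
by $-r_nz$. Now $\liminf_n\dist(x,C_n)/r_n=0$ for every $x$.

At level $0$, put a round disc of radius
$\min(1,\frac13\dist(x,S\setminus\{x\}))$ about each $x\in S$. Suppose that the
discs of levels below $n$ are locally finite, are nested or disjoint as required,
and have diameters at most $r_{n-1}$. For $c\in C_n$ we seek a disc whose boundary
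misses all earlier discs, whose interior contains the closed ball of radius
$r_n/8$ about $c$, and which lies in the open ball of radius $r_n/3$ about $c$.

The sphere of radius $r_n/4$ about $c$ meets finitely many maximal earlier
discs. Enlarge these slightly, keeping all maximal discs disjoint and of
diameter at most $2r_{n-1}$. By Lemma~\ref{L:local}(a), a diffeomorphism
supported in the enlarged discs moves the original ones off the sphere. The
preimage of the closed ball of radius $r_n/4$ is then a disc as required. The
requirements are open conditions, so we can take the first suitable disc from a
fixed countable dense set of discs, translated by $c$.

The new discs are disjoint, locally finite and of diameter at most $r_n$. An
earlier disc is connected and misses their boundaries, so it lies in the
interior of one of them or misses them all. A disc can contain only discs of
lower levels, hence only finitely many. The last toast property follows from the
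$\liminf$ relation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:ext}]
Take toasts $(A_u)_{u\in U}$ in $\Omega$ and $(D_v)_{v\in V}$ in $\Omega'$ as in
Lemma~\ref{L:toast}, for $S$ and $S'$. For $x\in S$ let $u_x$ and $v_x$ index the
minimal discs with centres $x$ and $\sigma(x)$. We shall build a toast in
$\Omega$ that is nested in the same way as a cofinal part of $(D_v)$.

\emph{Step 1: a map between the index sets.}
Choose a Borel map $f_0:U\to V$ respecting the pairing, and number each of its
fibres by distinct integers $n(u)\ge0$. Put $f_1(u_x)=v_x$, and put
$f_1(u)=p^{n(u)}(f_0(u))$ for all other $u$. Then $f_1$ is finite-to-one.
Indeed, in the second case $f_1(u)=v$ implies $f_0(u)\le v$, and $u$ is
determined by $f_0(u)$ and $v$. Let $f(u)$ be the least upper bound of
$\{f_1(u'):u'\le u\}$. The map $f$ preserves order, $f(u_x)=v_x$, and
$\{u:f(u)\le v\}$ is finite for each $v$.

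\emph{Step 2: nested unions of discs.}
Put $K_v=\bigcup\{A_u:f(u)\le v\}$, a finite union of disjoint discs. The set
$V_0=\{v:K_v\ne\emptyset\}$ is closed upwards, meets every orbit, and contains
each $v_x$. From now on we use only indices in $V_0$. If $K_v$ meets $K_w$, there
is $u$ with $f(u)\le v$ and $f(u)\le w$, so $v$ and $w$ are comparable.

The disc $A_u$ is a component of $K_v$ precisely when $f(u)\le v<f(p(u))$, that
is, for $v$ in a finite chain. Along this chain, replace it by strictly
increasing concentric subdiscs of $A_u$, each containing in its interior all
$A_{u'}$ with $u'<u$. We then have:
\begin{itemize}
\item[(K1)] $K_v$ is a finite union of disjoint discs, and
 $K_v\subset\inte K_{p(v)}$;
\item[(K2)] $K_v\cap K_{v'}=\emptyset$ for distinct children $v,v'$ of one index;
\item[(K3)] each compact subset of an orbit lies in some $K_v$, and
 $x\in\inte K_{v_x}$ for $x\in S$.
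\end{itemize}

\emph{Step 3: merging components.}
Define the \emph{operation at $w$} as follows. In a component $C$ of $K_w$, the
components of the sets $K_v$ with $p(v)=w$ form finitely many disjoint discs in
$\inte C$. Group them according to $v$. There are disjoint discs in $\inte C$, one
containing each group. This is clear for a suitable model configuration, fixed
once for each pattern of groups, and Lemma~\ref{L:local}(a) carries the model to
the given configuration. Replace each group with more than one member by its
containing disc, and do this for every $C$.

The operation changes only the sets of the children of $w$, and it enlarges
them. It preserves (K1)--(K3). It can be performed simultaneously at all $w$ of
one height, since none of these is a child of another. Do so for a sequence of
heights in which every height occurs infinitely often. Each change of $K_v$
lowers its number of components, so $K_v$ is eventually constant. The limiting
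sets satisfy (K1)--(K3).

An operation at $p(v)$ takes place after $K_v$ and $K_{p(v)}$ have stopped
changing. Hence, in the limit, distinct components of $K_v$ lie in distinct
components of $K_{p(v)}$, and so in distinct components of $K_w$ for every
$w\ge v$. But by (K3) some such $K_w$ contains a ball containing $K_v$. Therefore
every $K_v$ is a single disc.

\emph{Step 4: the diffeomorphism.}
Let $k_v$ and $e_v$ be the embeddings of the discs $K_v$ and $D_v$. By induction
on height, define $h=e_v\circ g_v\circ k_v^{-1}$ on $K_v$, with
$g_v\in G_\infty$. By Lemma~\ref{L:local}(a) we can choose $g_v$ so that this map
extends the maps already defined on the discs of the children of $v$. The index
$v_x$ has no children, and there we use Lemma~\ref{L:local}(b), with
$\mu=\nu=\lambda$, to obtain $h(x)=\sigma(x)$. Along a chain $v,p(v),p^2(v),\dots$
the interiors of the discs $K$ exhaust $O$ and those of the discs $D$ exhaust
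$O'$. So $h$ is a diffeomorphism of $O$ onto $O'$.
\end{proof}

\section{Construction of a locally finite plan}

A homeomorphism takes bounded sets to bounded sets, while a transport need not.
In this section we remove that obstacle, in a discrete setting.

Let $I$ and $J$ be nets in paired flows $\Omega$ and $\Omega'$. A \emph{plan} is
a Borel array $m_{ij}\ge0$, indexed by $i\in I\cap O$ and $j\in J\cap O'$, whose
\emph{marginals} $a_i=\sum_jm_{ij}$ and $b_j=\sum_im_{ij}$ are positive and
finite. Its \emph{graph} is the bipartite graph with an edge $(i,j)$ whenever
$m_{ij}>0$. Connectedness refers to each pair of orbits.

In the diagonal case we also keep track of the lengths $|i-j|$. Let $\bP$ be a
$\sigma$-finite stationary measure under which $\sum_ia_i\delta_i$ has intensity
one. For any non-negative Borel array $m$ put
\[
 H_m(r)=\bE\sum_{i\in[0,1)^d}\sum_jm_{ij}1\{|i-j|>r\},
\]
where points are identified with their locations as seen from $\omega$. By the
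mass-transport principle we may restrict $j$ to the unit cube instead of $i$.
Given $\eps>0$ and a non-increasing $\delta:[0,\infty)\to(0,\infty)$, we want a
new plan $m'$ to satisfy
\begin{equation}\label{close}
 H_{m'}((1+\eps)r)\le H_m(r)+\delta(r),\qquad r\ge0.
\end{equation}
Since $\eps$ and $\delta$ are arbitrary, finitely many steps with this property
can be chained.

\begin{proposition}\label{P:plan}
Let $m$ be a plan.

{\rm(a)} There is a plan $m'$ with the same marginals whose graph is locally
finite and connected.

{\rm(b)} If the graph of $m$ is connected and lies in a locally finite Borel
bipartite graph $\Gamma$ on the same pairs of orbits, then there is a plan $m'$
with the same marginals whose graph is $\Gamma$.

In the diagonal case, \eqref{close} can be achieved in both parts.
\end{proposition}

\begin{proof}
We first put a tree on $I$. Take a toast, and call the lexicographically largest
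point of $I$ in a disc its leader. Since $I$ is a net, each point leads only
finitely many discs. Let $p(i)$ be the leader of the smallest disc that contains
$i$ and is not led by $i$. Iterating $p$ from any point of $I$ in a disc reaches
the leader of that disc, so the edges $\{i,p(i)\}$ connect $I\cap O$. Let
\[
 \Delta_i=\{k:p^n(k)=i\text{ for some }n\ge0\}.
\]
This set is finite: it is $\{i\}$ or lies in the largest disc led by $i$.

For each $i$ choose $j(i)$ with $m_{ij(i)}>0$, and choose numbers
\begin{equation}\label{small}
 0<t_k<\min_{i\in\{k,p(k)\}}\frac{\min(1,m_{ij(i)})}{|\Delta_i|},\qquad k\in I.
\end{equation}

\emph{Step 1: finite rows.}
By induction on $|\Delta_i|$, choose finite sets $F_i\subset J$ with
$j(i)\in F_i\subseteq F_{p(i)}$ and
\[
 s_i:=\sum_{k\in\Delta_i}\sum_{j\notin F_i}m_{kj}\le t_i.
\]
Move each positive entry $m_{kj}$ to the position $(i,j)$, where $i$ is the first
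of $k,p(k),p^2(k),\dots$ with $j\in F_i$. There is such an $i$, because
$t_i\to0$ along this sequence. Call the resulting array $m^*$. It has column sums
$b_j$, and its row $i$ is supported in $F_i$. The total mass that passes from row
$i$ to row $p(i)$ is $s_i$. Hence row $i$ of $m^*$ has sum
\[
 a_i-s_i+\sum_{k:\,p(k)=i}s_k.
\]
Next, for each $k$ and $i=p(k)$, move the amount $s_k$ from $(i,j(i))$ to
$(k,j(i))$. This mass is available by \eqref{small}, since
$m^*_{ij(i)}\ge m_{ij(i)}$. The result is a plan with the original marginals, and
each of its rows has finite support. If column $j$ had finite support before,
then it still does. Indeed, each of its entries was moved to one position, and
the second move uses column $j$ only when $m_{p(k)j}>0$.

In the diagonal case we also require that $t_k\le a_k\delta(|k-j(p(k))|)$, and
that $F_i$ contains all $j$ within distance $\eps^{-1}\diam\Delta_{p(i)}$ of
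$\Delta_i$. If the first move takes $(k,j)$ to a different position $(p(i),j)$,
with $k\in\Delta_i$, then $j\notin F_i$. Therefore
\[
 |p(i)-j|\le\diam\Delta_{p(i)}+|k-j|\le(1+\eps)|k-j|.
\]
Summing by columns gives $H_{m^*}((1+\eps)r)\le H_m(r)$. The second move adds to
row $k$ a mass of at most $a_k\delta(r)$ at lengths above $r$. This proves
\eqref{close}.

\emph{Step 2: finite columns.}
Repeat Step~1 with $I$ and $J$ interchanged. The rows keep finite support, so the
graph is now locally finite.

\emph{Step 3: connectedness.}
Choose $j(i)$ and $t_k$ afresh for the current plan, as in \eqref{small}. For each
$k$ and $i=p(k)$, subtract $t_k$ at $(k,j(k))$ and $(i,j(i))$, and add it at
$(k,j(i))$ and $(i,j(k))$. The marginals are unchanged, and positive entries stay
positive by \eqref{small}. Now $k$ and $p(k)$ have a common neighbour, so the
graph is connected. It is still locally finite, since $p$ and $i\mapsto j(i)$ are
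finite-to-one.

In the diagonal case also take $t_k\le a_k\delta(L_k)/2$, where $L_k$ is the
larger of the lengths of the two positions that receive mass. Charge the added
mass to $k$. At lengths above $r$ the charge is at most $a_k\delta(r)$, so the
mass-transport principle gives \eqref{close}. This proves (a).

\emph{Step 4: proof of} (b).
For each edge $e=(i,j)$ of $\Gamma$ with $m_e=0$, choose a simple path $\gamma_e$
from $i$ to $j$ in the graph of $m$. It has odd length. Add $t_e>0$ at $e$, and
alternately subtract and add $t_e$ along $\gamma_e$, beginning with a
subtraction. To choose $t_e$, number for each old edge $f$ the edges $e$ with
$f\in\gamma_e$ by distinct integers $n_f(e)\ge2$, and require
\[
 t_e\le2^{-n_f(e)}m_f\qquad\text{for all }f\in\gamma_e.
\]
These are finitely many conditions on $t_e$. The changes at $f$ have total
absolute value at most $m_f/2$. So we get a plan with the same marginals and with
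graph $\Gamma$.

In the diagonal case also take $t_e\le a_i\delta(L_e)/(N_e\deg_\Gamma i)$, where
$N_e$ is the number of edges of the cycle $\gamma_e\cup\{e\}$ and $L_e$ is their
largest length. Charging the added mass to $i$ gives \eqref{close} as before.
\end{proof}

\section{Construction of the homeomorphic allocation}

We now combine the two previous sections. We state the result first for paired
flows, since that form is needed in Sections 6 and 7. It holds on every orbit,
and no measure on $\Omega$ is involved.

\begin{theorem}\label{T:main}
Let $\xi$ and $\eta$ be good random measures on paired flows $\Omega$ and
$\Omega'$, and suppose there is a transport from $\xi$ to $\eta$. Then there is a
Borel map $\tau:\Omega\to\Omega'$ that takes each orbit $O$ homeomorphically onto
$O'$ and satisfies $\tau_*\xi_O=\eta_{O'}$. It can be chosen to extend any given
Borel bijection $\sigma:S\to S'$ between point sets. If $\xi$ and $\eta$ are
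smooth, it can moreover be chosen to be a $C^\infty$ diffeomorphism on each orbit.
\end{theorem}

\begin{proof}
Fix $\eps>0$ and $\eps$-nets $I\subset\Omega$ and $J\subset\Omega'$. Let $B_i$
and $B_j'$ be the open balls of radius $2\eps$ about their points. Normalising
translates of one bump function gives smooth partitions of unity $(\varphi_i)$
and $(\psi_j)$ with $\{\varphi_i>0\}=B_i$ and $\{\psi_j>0\}=B'_j$. We drop the
subscripts $O$ and $O'$. The given transport $\kappa$ defines a plan
\begin{equation}\label{plan}
 m_{ij}=\iint\varphi_i(x)\psi_j(y)\,\kappa(x,dy)\,\xi(dx)
\end{equation}
with marginals $a_i=\int\varphi_i\,d\xi$ and $b_j=\int\psi_j\,d\eta$. Let $m'$ be
given by Proposition~\ref{P:plan}(a).

For each edge $e=(i,j)$ of the graph of $m'$, choose $x_e\notin S$ within
distance $\eps/2$ of $i$, and $y_e\notin S'$ within distance $\eps/2$ of $j$.
Make distinct choices for the finitely many edges at each vertex. Then the $x_e$
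are distinct and form a point set, and the same is true of the $y_e$. By
Proposition~\ref{P:ext} there is an orbitwise diffeomorphism $h$ that extends
$\sigma$ and has $h(x_e)=y_e$ for all $e$. The graph
\[
 \Gamma=\{(i,j):B_i\cap h^{-1}(B_j')\ne\emptyset\}
\]
contains the graph of $m'$. It is locally finite because $h$ is a homeomorphism.
By Proposition~\ref{P:plan}(b) there is a plan $m''$ with graph $\Gamma$ and
marginals $a_i,b_j$.

For $(i,j)\in\Gamma$ let $\rho_{ij}$ be the probability measure with density
proportional to $\varphi_i\cdot(\psi_j\circ h)$. Put
\[
 \rho_i=\sum_jm''_{ij}\rho_{ij},\qquad
 \rho_j'=\sum_im''_{ij}\,h_*\rho_{ij},\qquad
 \rho=\sum_i\rho_i.
\]
Since $m''$ is positive on all of $\Gamma$, the measure $\rho_i$ has a $C^\infty$
density that is positive exactly on $B_i$. Its mass is $a_i$. Likewise $\rho_j'$
has a $C^\infty$ density that is positive exactly on $B_j'$, and its mass is
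$b_j$. Also $h_*\rho=\sum_j\rho_j'$.

It remains to pass from $\xi$ to $\rho$ and from $\eta$ to $h_*\rho$. Put
$N=9^d$. Each closed ball $\overline{B_i}$ meets fewer than $N$ others. So $I$
has a Borel colouring $c$ by $1,\dots,N$ in which closed balls of the same colour
are disjoint \cite[Proposition~4.6]{KST}. Define
\[
 \mu_n=\sum_{c(i)\le n}\rho_i+\sum_{c(i)>n}\varphi_i\xi,\qquad n=0,\dots,N.
\]
Then $\mu_0=\xi$ and $\mu_N=\rho$. Each $\mu_n$ is good, and it is smooth if
$\xi$ is smooth. The measures $\mu_{n-1}$ and $\mu_n$ agree outside the balls of
colour $n$, and they give equal mass to each of these balls. Apply
Lemma~\ref{L:local}(b) in each such ball, keeping the points of $S$ fixed, and
compose over $n$. We obtain an orbitwise homeomorphism $g$ with $g_*\xi=\rho$. It
fixes $S$ pointwise, moves no point by more than $4N\eps$, and is a
diffeomorphism in the smooth case. In the same way we obtain $g'$ on $\Omega'$
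with $g'_*\eta=h_*\rho$, fixing $S'$ pointwise. The map
\[
 \tau=(g')^{-1}\circ h\circ g
\]
has all the required properties.
\end{proof}

Informally, $h$ opens a route for each shipment in the plan, without regard to
mass. In doing so it also brings unrelated regions into contact. A homeomorphism
between good measures must send positive mass across every contact, but by
Proposition~\ref{P:plan}(b) this mass can be as small as we like, and we choose
it after seeing $h$. That is why continuity costs almost nothing in the next
theorem.

\begin{theorem}\label{T:alloc}
Let $\xi$ and $\eta$ be good random measures on a flow, balanced by an invariant
transport with displacement $T$. Then they are balanced by an allocation $\tau$
that is a homeomorphism of $\R^d$ for every $\omega$, and a $C^\infty$
diffeomorphism if $\xi$ and $\eta$ are smooth.

Suppose further that $\xi$ has intensity one under a $\sigma$-finite stationary
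measure $\bP$. For every $\eps>0$ and every non-increasing
$\delta:[0,\infty)\to(0,\infty)$, we can choose $\tau$ so that
\begin{equation}\label{tail}
 \bP^\circ\big(|\tau(0)|>(1+\eps)r+\eps\big)\le\bP^\circ(|T|>r)+\delta(r),
 \qquad r\ge0.
\end{equation}
\end{theorem}

\begin{proof}
The first claim is the diagonal case of Theorem~\ref{T:main}. In its proof we may
arrange, by Proposition~\ref{P:plan}, that
$H_{m''}((1+\eps)r)\le H_m(r)+\delta(r)$ for all $r\ge0$. The integrand in
\eqref{plan} vanishes unless $|i-j|\le|x-y|+4\eps$. So the mass-transport
principle gives
\[
 H_m(r+4\eps)\le\bP^\circ(|T|>r).
\]
For $z=g(x)$ we have $|\tau(x)-x|\le|h(z)-z|+8N\eps$. For $\rho_{ij}$-almost
every $z$ we have $|h(z)-z|\le|i-j|+4\eps$. Since
$g_*\xi=\sum_{i,j}m''_{ij}\rho_{ij}$, the same principle gives
\[
 \bP^\circ\big(|\tau(0)|>s+(8N+4)\eps\big)\le H_{m''}(s),\qquad s\ge0.
\]
Take $s=(1+\eps)(r+4\eps)$ and combine the three bounds. Starting from a
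sufficiently small value of $\eps$ yields \eqref{tail}.
\end{proof}

\begin{corollary}
Let $\xi$ and $\eta$ be good random measures on a flow, with finite intensities
under a stationary probability measure. A homeomorphic allocation balancing them
almost surely exists if and only if their conditional intensities given the
invariant $\sigma$-field agree. In that case, for every $q>0$,
\[
 \inf_\tau\bE^\circ|\tau(0)|^q=\inf_T\bE^\circ|T|^q,
\]
where $\tau$ runs through the homeomorphic balancing allocations and $T$ through
all balancing invariant transports. For smooth measures the same holds with
diffeomorphisms.
\end{corollary}

\begin{proof}
The first claim follows from Theorems \ref{T:known}(b) and \ref{T:alloc}. For the
second, normalise the intensity and use \eqref{tail} with $\delta(r)=\eps e^{-r}$.
Then $W=(|\tau(0)|-\eps)^+/(1+\eps)$ satisfies
$\bE^\circ W^q\le\bE^\circ|T|^q+\eps\int_0^\infty qr^{q-1}e^{-r}dr$. Let
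$\eps\to0$.
\end{proof}

\section{Constructions in the point process case}

A point process is not a good measure, but Theorem~\ref{T:main} applies to it
through the bijection $\sigma$. We first pair a given flow with one in which a
given point set becomes a lattice. For point processes, grid labellings of this
kind go back to Tim\'ar \cite{Timar}.

\begin{lemma}\label{L:lattice}
Let $Z\subset\Omega$ be a point set that is infinite in every orbit. Then
$\Omega'=Z\times[0,1)^d$ carries a flow $(\theta'_r)$, paired with $\Omega$ by
$O'=(Z\cap O)\times[0,1)^d$, such that $Z\times\{0\}$ is a translate of $\Z^d$ in
each orbit and $\theta'_y(z,0)=(z,y)$ for $y\in[0,1)^d$.
\end{lemma}

\begin{proof}
It suffices to find a free Borel action of $\Z^d$ on $Z$ with orbits $Z\cap O$,
and to take its suspension. The equivalence relation with classes $Z\cap O$ is
hyperfinite: at stage $n$, join the points that share a toast disc of height at
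most $n$. If it has a Borel transversal, enumerate each class by $\Z^d$.

Otherwise we use \cite[Theorem~9.1]{DJK}. It states that hyperfinite Borel
equivalence relations with infinite classes and no Borel transversal are
classified, up to Borel isomorphism, by the number of their ergodic invariant
probability measures. Each possible number $0,1,2,\dots,\aleph_0,2^{\aleph_0}$
occurs for such a relation generated by a free action of $\Z^d$. Indeed,
translation by $\Z^d$ on the $d$-th power of the $2$-adic integers gives the
number one. Disjoint copies of this action give the larger numbers, and its
restriction to an invariant comeagre null set gives zero.
\end{proof}

\begin{theorem}\label{T:points}
Let $\chi$ be a stationary ergodic simple point process of intensity one that is
almost surely aperiodic. The following exist almost surely, as measurable
functions of $\chi$.

{\rm(a)} A homeomorphic allocation that fixes each point of $\chi$ and takes
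each Voronoi cell to a set of volume one.

{\rm(b)} A volume-preserving $C^\infty$ diffeomorphism $\Phi_\chi$ of $\R^d$ that
maps $\Z^d$ onto the points of $\chi$, such that for each $t$ we have
$\Phi_{\theta_t\chi}=\Phi_\chi(k+\cdot)-t$ for some $k\in\Z^d$.
\end{theorem}

\begin{proof}
Let $\Omega$ be a suitable invariant set of configurations of probability one,
and let $Z$ consist of those with a point at the origin.

(a) The Voronoi cells are almost surely bounded. Let $\xi$ be the sum of the
uniform probability measures on them. It is good and has intensity one. By
Theorem~\ref{T:known}(b) there is a transport from $\xi$ to $\lambda$. Apply
Theorem~\ref{T:main} with $\sigma$ the identity on $Z$.

(b) Take $\Omega'$ from Lemma~\ref{L:lattice}. By Theorem~\ref{T:known}(b) there
is a transport from $\lambda$ to $\chi$. Spreading the unit mass at $z$ over
$\{z\}\times[0,1)^d$ turns it into a transport from Lebesgue measure on $\Omega$
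to Lebesgue measure on $\Omega'$. Apply the smooth case of Theorem~\ref{T:main}
with $\sigma(z)=(z,0)$. If $\tau(\chi)=(z,y)$, define $\Phi_\chi(r)$ by
$\theta_{\Phi_\chi(r)}\chi=\tau^{-1}(\theta'_r(z,0))$.
\end{proof}

The sets $\Phi_\chi(k+[-\frac12,\frac12]^d)$, $k\in\Z^d$, form a locally finite
face-to-face tessellation that is a factor of $\chi$. Each cell is a smooth image
of a cube, has volume one and contains exactly one point. Holroyd and Martin
\cite{HMa} asked whether the planar Poisson process has a fair allocation with
bounded connected cells that is a factor. By Theorem~\ref{T:points} one exists
for every process as above and every $d\ge2$.

\section{Characterisation by mass coordinates}

We now turn to mass-stationarity. In the next theorem $\Omega$ may be the set of
\emph{all} aperiodic values of $(X,\xi)$ with $\xi$ good and of infinite mass.
The shifts are constructed once, before any law is given. This is the reason for
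proving Theorem~\ref{T:main} on every orbit.

\begin{theorem}\label{T:coord}
Let $\xi$ be a good random measure on a flow $\Omega$, with $\xi(\R^d)=\infty$
everywhere. There are preserving shifts $\pi_r$, $r\in\R^d$, jointly Borel in
$(r,\omega)$, with the following properties.

{\rm(a)} For every $\omega$, the map $r\mapsto\pi_r(\omega)$ is a homeomorphism
of $\R^d$ that carries $\lambda$ to $\xi(\omega)$. If $\xi$ is smooth, it is a
$C^\infty$ diffeomorphism.

{\rm(b)} $\pi_{r+s}(\omega)=\pi_r(\omega)+\pi_s(\theta_{\pi_r(\omega)}\omega)$
for all $r,s$ and $\omega$.

{\rm(c)} A $\sigma$-finite measure $\bP^\circ$ on $\Omega$ is mass-stationary if
and only if it is invariant under $\omega\mapsto\theta_{\pi_r(\omega)}\omega$ for
all $r\in\R^d$.
\end{theorem}

\begin{proof}
We begin by cutting $\xi$ into unit masses. Take a toast $(D_v)$ and proceed by
induction on height. Let $\nu_v$ be the restriction of $\xi$ to the part of $D_v$
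outside the discs of its children, plus the remainders left by the children. Let
$t_v>0$ be its mass. Mark $\lfloor t_v\rfloor$ distinct points $z$ on
$\partial D_v$, using a fixed sequence in $\partial B$, and give each of them the
probability measure $\xi_z=\nu_v/t_v$. The remainder left by $v$ is
$(1-\lfloor t_v\rfloor/t_v)\nu_v$, which has mass less than one.

The marked points form a point set $Z$. In each orbit, $\zeta=\xi-\sum_z\xi_z$ is
a non-negative measure with $\zeta(D_v)<1$ for all $v$. So its total mass
$\alpha$ is at most one, and $Z$ is infinite in each orbit. If $\alpha>0$, the
lower medians of the coordinates under $\zeta/\alpha$ single out a point of the
orbit. List the marked points as $z_1,z_2,\dots$ by distance from it, breaking
ties lexicographically. With $\xi_{z_0}:=\zeta/\alpha$, replace simultaneously
each $\xi_{z_n}$, $n\ge1$, by $(1-\alpha)\xi_{z_n}+\alpha\xi_{z_{n-1}}$. Now
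$\xi=\sum_z\xi_z$ in every orbit. The construction gives Borel densities
$d\xi_z/d\xi$ that sum to one.

Take $\Omega'$ from Lemma~\ref{L:lattice}. Sending $\xi_z$ to the uniform
distribution on $\{z\}\times[0,1)^d$ defines a transport from $\xi$ to Lebesgue
measure on $\Omega'$. Let $\tau$ be given by Theorem~\ref{T:main}. It is a Borel
bijection, so its inverse is Borel. Put $\Theta_r=\tau^{-1}\circ\theta_r'\circ\tau$
and define $\pi_r$ by
\[
 \theta_{\pi_r(\omega)}\omega=\Theta_r\omega.
\]
Part (a) follows from the properties of $\tau$, and (b) from
$\Theta_{r+s}=\Theta_s\circ\Theta_r$. Each $\pi_r$ is preserving because
$\theta'_r$ preserves Lebesgue measure on the orbits of $\Omega'$.

To prove (c), substitute $t=\pi_r(\omega)$ in \eqref{mecke} and write
$f(\omega,r)=g(\omega,\pi_r(\omega))$. By (a), every measurable $f\ge0$ arises in
this way. By (b), $-\pi_r(\omega)=\pi_{-r}(\Theta_r\omega)$. So
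mass-stationarity is equivalent to
\begin{equation}\label{flat}
 \int\bE^\circ f(\Theta_r\omega,-r)\,dr=\int\bE^\circ f(\omega,r)\,dr
 \quad\text{for all measurable }f\ge0.
\end{equation}
This holds if every $\Theta_r$ preserves $\bP^\circ$. Conversely, take
$f=1_{A\times C}$ in \eqref{flat}, with $\bP^\circ(A)<\infty$ and $C$ an
arbitrary bounded Borel set. It follows that
$\bP^\circ(\Theta_r^{-1}A)=\bP^\circ(A)$ for almost all $r$. Let $A$ run through
a countable generating ring of sets of finite measure that covers $\Omega$. Then
$\Theta_r$ preserves $\bP^\circ$ for almost all $r$. These $r$ form a subgroup of
$\R^d$ of full measure, hence all of $\R^d$.
\end{proof}

For the measures considered here, part (c) needs neither the density of
\cite[Theorem~6]{LT14} nor the backgrounds of \cite[Theorem~7]{LT14}. It also
gives a representation that does not assume aperiodicity. The `if' direction
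below is the known fact that occupation measures of fields with stationary
increments are Palm versions; see \cite{Z}.

\begin{corollary}
Let $\xi^\circ$ be a random measure on $\R^d$, defined on a probability space,
that is almost surely good and of infinite mass. Then $\xi^\circ$ is
mass-stationary if and only if it has the distribution of $\Phi_*\lambda$ for a
random homeomorphism $\Phi$ of $\R^d$ with $\Phi(0)=0$ and stationary increments.
\end{corollary}

\begin{proof}
Let $\xi^\circ$ be mass-stationary and let $X$ be an independent stationary
Poisson process. The pair $(X,\xi^\circ)$ is aperiodic, and it satisfies
\eqref{mecke} because $X$ is stationary and independent of $\xi^\circ$. By
Theorem~\ref{T:coord}, $\Phi(r)=\pi_r(X,\xi^\circ)$ has the required properties.

Conversely, put $\Phi^r=\Phi(r+\cdot)-\Phi(r)$. Then
$\theta_{\Phi(r)}\Phi_*\lambda=\Phi^r_*\lambda$ and $-\Phi(r)=\Phi^r(-r)$. Since
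$\Phi^r$ is distributed as $\Phi$, the substitution $t=\Phi(r)$ gives
\eqref{mecke}.
\end{proof}

\section{Final remarks on the assumptions}

The image of $\lambda$ under a homeomorphism is good and has infinite mass. So
these two conditions in Theorem~\ref{T:coord} are necessary, and $\eta$ must be
good in Theorem~\ref{T:alloc} when $\xi=\lambda$.

Theorem~\ref{T:alloc} fails for $d=1$. Let $\eta$ have density
$s\mapsto\frac12+\frac12\sum_x\beta(s-x)$, where $x$ runs through a Poisson
process of intensity one on $\R$ and $\beta$ is a $C^\infty$ probability density
with compact support. Then $\eta$ is smooth, aperiodic and ergodic, with
intensity one. Suppose that a homeomorphic allocation $\tau$ balances $\lambda$
and $\eta$. A decreasing homeomorphism has exactly one fixed point, which
stationarity rules out. So $\tau$ is increasing and
$\eta((\tau(0),\tau(t)])=t$ for $t>0$. If $Y$ is the signed $\eta$-mass between
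$0$ and $\tau(0)$, then
\[
 \eta((0,t])-t=Y-Y\circ\theta_t.
\]
The right-hand side is tight as $t\to\infty$. By the central limit theorem the
left-hand side is not.

Aperiodicity cannot be dropped from Theorem~\ref{T:alloc} either. For $d\ge2$,
take the product of the above $\eta$ with Lebesgue measure on $\R^{d-1}$. A factor
allocation commutes with the translations in $\R^{d-1}$, so it has the form
$(s,y)\mapsto(\tau_1(s),y+k(s))$. If it were a homeomorphism carrying $\lambda$
to the product, then $\tau_1$ would contradict the previous paragraph.

Finally, \eqref{tail} concerns the displacement of a typical unit of mass. We
obtain no bound on the largest displacement in a unit ball, on a modulus of
continuity, or on the diameters of the cells in Theorem~\ref{T:points}.

\begin{thebibliography}{99}\small

\bibitem{AP} S. Alpern and V.S. Prasad (2000). \emph{Typical Dynamics of Volume
Preserving Homeomorphisms}. Cambridge University Press.

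\bibitem{BK} H. Becker and A.S. Kechris (1996). \emph{The Descriptive Set Theory
of Polish Group Actions}. Cambridge University Press.

\bibitem{Boo} W.M. Boothby (1969). Transitivity of the automorphisms of certain
geometric structures. \emph{Trans. Amer. Math. Soc.} \textbf{137}, 93--100.

\bibitem{BJ} C.M. Boykin and S. Jackson (2007). Borel boundedness and the lattice
rounding property. \emph{Contemp. Math.} \textbf{425}, 113--126.

\bibitem{BG} Y. Brenier and W. Gangbo (2003). $L^p$ approximation of maps by
diffeomorphisms. \emph{Calc. Var. Partial Differential Equations} \textbf{16},
147--164.

\bibitem{CM} M. Costabel and A. McIntosh (2010). On Bogovski\u\i\ and regularized
Poincar\'e integral operators for de Rham complexes on Lipschitz domains.
\emph{Math. Z.} \textbf{265}, 297--320.

\bibitem{DJK} R. Dougherty, S. Jackson and A.S. Kechris (1994). The structure of
hyperfinite Borel equivalence relations. \emph{Trans. Amer. Math. Soc.}
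\textbf{341}, 193--225.

\bibitem{Fel} J. Feldman (1991). Changing orbit equivalences of $\R^d$ actions,
$d\ge2$, to be $C^\infty$ on orbits. \emph{Internat. J. Math.} \textbf{2},
409--427.

\bibitem{GJKS} S. Gao, S. Jackson, E. Krohne and B. Seward (2022). Forcing
constructions and countable Borel equivalence relations. \emph{J. Symb. Log.}
\textbf{87}, 873--893.

\bibitem{Hirsch} M.W. Hirsch (1976). \emph{Differential Topology}. Springer.

\bibitem{HHP} C. Hoffman, A.E. Holroyd and Y. Peres (2006). A stable marriage of
Poisson and Lebesgue. \emph{Ann. Probab.} \textbf{34}, 1241--1272.

\bibitem{HMa} A.E. Holroyd and J.B. Martin. Poisson allocations with bounded
connected cells. arXiv:1410.2642.

\bibitem{HP05} A.E. Holroyd and Y. Peres (2005). Extra heads and invariant
allocations. \emph{Ann. Probab.} \textbf{33}, 31--52.

\bibitem{Hue} M. Huesmann (2016). Optimal transport between random measures.
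\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{52}, 196--232.

\bibitem{HM} M. Huesmann and B. M\"uller. Transportation of random measures not
charging small sets. arXiv:2303.00504.

\bibitem{HS} M. Huesmann and K.-T. Sturm (2013). Optimal transport from Lebesgue
to Poisson. \emph{Ann. Probab.} \textbf{41}, 2426--2478.

\bibitem{Ke92} A.S. Kechris (1992). Countable sections for locally compact group
actions. \emph{Ergodic Theory Dynam. Systems} \textbf{12}, 283--295.

\bibitem{Ke95} A.S. Kechris (1995). \emph{Classical Descriptive Set Theory}.
Springer.

\bibitem{KST} A.S. Kechris, S. Solecki and S. Todorcevic (1999). Borel chromatic
numbers. \emph{Adv. Math.} \textbf{141}, 1--44.

\bibitem{KM} A. Khezeli and S. Mellick. On the existence of balancing allocations
and factor point processes. arXiv:2303.05137.

\bibitem{LMT} G. Last, P. M\"orters and H. Thorisson (2014). Unbiased shifts of
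Brownian motion. \emph{Ann. Probab.} \textbf{42}, 431--463.

\bibitem{LT09} G. Last and H. Thorisson (2009). Invariant transports of
stationary random measures and mass-stationarity. \emph{Ann. Probab.}
\textbf{37}, 790--813.

\bibitem{LT14} G. Last and H. Thorisson. Construction and characterisation of
stationary and mass-stationary random measures on $\R^d$. arXiv:1405.7566.

\bibitem{LT21} G. Last and H. Thorisson. Transportation of diffuse random
measures on $\R^d$. arXiv:2112.13053.

\bibitem{Mecke} J. Mecke (1967). Station\"are zuf\"allige Ma\ss e auf
lokalkompakten Abelschen Gruppen. \emph{Z. Wahrsch. verw. Gebiete} \textbf{9},
36--58.

\bibitem{Moser} J. Moser (1965). On the volume elements on a manifold.
\emph{Trans. Amer. Math. Soc.} \textbf{120}, 286--294.

\bibitem{OU} J.C. Oxtoby and S.M. Ulam (1941). Measure-preserving homeomorphisms
and metrical transitivity. \emph{Ann. of Math.} \textbf{42}, 874--920.

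\bibitem{Rud} D. Rudolph (1979). Smooth orbit equivalence of ergodic $\R^d$
actions, $d\ge2$. \emph{Trans. Amer. Math. Soc.} \textbf{253}, 291--302.

\bibitem{Sl17} K. Slutsky. Lebesgue orbit equivalence of multidimensional Borel
flows. arXiv:1504.00958.

\bibitem{Sl21} K. Slutsky (2021). Smooth orbit equivalence of multidimensional
Borel flows. \emph{Adv. Math.} \textbf{381}.

\bibitem{SSW} K. Slutsky, M. Sodin and A. Wennman. Equivariant Borel liftings in
complex analysis and PDE. arXiv:2507.12058.

\bibitem{St} J.R. Stallings (1983). Topology of finite graphs. \emph{Invent.
Math.} \textbf{71}, 551--565.

\bibitem{Timar} \'A. Tim\'ar (2004). Tree and grid factors for general point
processes. \emph{Electron. Commun. Probab.} \textbf{9}, 53--59.

\bibitem{Z} U. Z\"ahle (1988). Self-similar random measures I. Notion, carrying
Hausdorff dimension, and hyperbolic distribution. \emph{Probab. Theory Related
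Fields} \textbf{80}, 79--100.

\end{thebibliography}

\end{document}
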